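\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\integ}{int}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Defective families of point configurations]{A short proof of the Borger--Nill theorem on defective families of point configurations}
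\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borger and Nill proved that if a spanning family of full-dimensional point configurations has trivial mixed discriminant, then the convex hull of its Minkowski sum has no interior lattice points. Their proof rests on the description of defective toric varieties by Furukawa and Ito. We give a short proof that needs only the classical biduality theorem. The argument extends to irreducible families, which answers a question of Borger and Nill.
\end{abstract}

\maketitle

\section{Introduction}

We begin with notation. A \emph{configuration} is a non-empty finite subset of $\Z^n$, and it is \emph{full-dimensional} if its affine hull is $\R^n$. A family of configurations $A_0,\dots,A_k$ is \emph{spanning} if the differences $a-a'$, with $a$ and $a'$ in the same $A_i$, generate $\Z^n$. We put $[k]=\{0,\dots,k\}$ and let $\Delta_m\subset\Z^m$ consist of the origin and the standard basis vectors. A \emph{lattice projection} is a surjective homomorphism of lattices.

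To a family $A_0,\dots,A_k\subset\Z^n$ belong the systems
\[
f_0=\dots=f_k=0,\qquad f_i=\sum_{a\in A_i}c_{i,a}x^a,\quad c_{i,a}\in\C .
\]
A solution $x\in(\C^*)^n$ is a \emph{non-degenerate multiple root} if $\nabla f_0(x),\dots,\nabla f_k(x)$ are linearly dependent but every $k$ of them are independent (see also Remark~\ref{rem:convention}). The \emph{discriminantal variety} $\Sigma$ is the closure of the set of coefficient vectors $c=(c_{i,a})$ for which such a root exists. When $\Sigma$ is a hypersurface, its equation is the \emph{mixed discriminant} \cite{CCDDS,DDM}. Otherwise the family is \emph{defective}.

For $k=0$ this is dual defectivity of a projective toric variety \cite{GKZ}, which has been studied in \cite{DR,CC,Est10,FI}, among other places. For $k=n-1$, Cattani, Cueto, Dickenstein, Di Rocco and Sturmfels \cite{CCDDS} conjectured that a spanning family of full-dimensional configurations is defective only when its mixed volume is $1$. Borger and Nill deduced this from the following theorem, which covers all $k\le n$.

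\begin{thm}[Borger, Nill \cite{BN}]\label{thm:main}
Let $k\le n$, and let $A_0,\dots,A_k\subset\Z^n$ be a defective spanning family of full-dimensional configurations. Then
\[
\integ(\conv(A_0+\dots+A_k))\cap\Z^n=\emptyset .
\]
\end{thm}

The proof in \cite{BN} passes to the Cayley sum of the family and applies the main theorem of Furukawa and Ito \cite{FI}, which projects it onto a Cayley sum of join type. The two Cayley structures are then compared through a dimension lemma and a case distinction. Esterov \cite{Est19} found another proof of the conjecture, and Pokidkin \cite{Pok} described the discriminants of all square systems. These two results concern $k=n-1$.

Our proof of Theorem~\ref{thm:main} needs neither the theorem of Furukawa and Ito nor the dimension estimates. By biduality, a defective family gives a line in the toric variety of the Cayley sum, and the line cuts the Cayley sum into parts. If there were at most $k+1$ parts, the direction of the line would be confined to a rational subspace of dimension at most $k$. But this direction is annihilated by $k$ gradients, which we may choose generically. So there are at least $k+2$ parts, whereas an interior lattice point allows at most $k+1$.

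Several ingredients are known, and we reprove them in the short form needed here. The passage to the Cayley sum is the Cayley trick \cite{GKZ,CCDDS,DDM}. The linearity of the contact locus of a general hyperplane tangent at the identity is also the starting point of \cite{FI}. That linear spaces in toric varieties yield Cayley decompositions is due to Ito \cite{Ito}, with refinements in \cite[Section~3]{FI} and \cite{IZ}; Lemma~\ref{lem:line} is the case of a line. The upper bound $k+1$ is the codegree estimate of \cite{BN}. The step that appears to be new is the lower bound from generic gradients.

The argument also explains why there is no interior lattice point.

\begin{thm}\label{thm:proj}
Under the hypotheses of Theorem~\ref{thm:main}, there is a lattice projection $\pi\colon\Z^n\to\Z^{k+1}$ that maps every $A_i$ onto a translate of $\Delta_{k+1}$.
\end{thm}

The conjecture follows from this without any formula for mixed volumes in terms of lattice points.

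\begin{cor}[\cite{BN}]\label{cor:conj}
For a spanning family of full-dimensional configurations $A_0,\dots,A_{n-1}\subset\Z^n$, the following are equivalent:
\begin{enumerate}
\item the family is defective;
\item an automorphism of $\Z^n$ maps every $A_i$ onto a translate of $\Delta_n$;
\item the mixed volume of $\conv(A_0),\dots,\conv(A_{n-1})$ is $1$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:proj} with $k=n-1$ gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. By Bernstein's theorem \cite{Ber}, the mixed volume bounds the number of isolated roots in $(\C^*)^n$, counted with multiplicity. So (3) excludes isolated multiple roots, and (1) follows by Remark~\ref{rem:isolated}.
\end{proof}

As in \cite{BN}, call a family \emph{irreducible} if
\begin{equation}\label{eq:irr}
\dim\sum_{i\in J}A_i\ \ge\ |J|+n-k\qquad\text{for all $J\subset[k]$ with $1\le|J|\le k$.}
\end{equation}
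Borger and Nill asked whether this weaker condition can replace full-dimensionality in their theorem. For $k=n-1$ this follows from \cite[Corollary~3.23]{Est19}. Our proof uses full-dimensionality only to choose the gradients, and we obtain a positive answer for all $k$.

\begin{thm}\label{thm:irr}
Let $k\le n$, and let $A_0,\dots,A_k\subset\Z^n$ be a defective, spanning and irreducible family. Then $\conv(A_0+\dots+A_k)$ has no interior lattice points.
\end{thm}

\begin{rem}\label{rem:convention}
In \cite{BN} a non-degenerate multiple root is also described as an isolated solution. For $k<n-1$ no solution is isolated, so the word has to be omitted there. For $k=n$ the condition is automatic. For $k=n-1$ it has no effect on which of our families are defective, as we check in Remark~\ref{rem:isolated}.
\end{rem}

\subsection*{Organization of the paper}
Section~2 sets up Cayley sums and duality. In Section~3 we prove Theorems~\ref{thm:main} and~\ref{thm:proj}. Section~4 supplies the one extra lemma needed for Theorem~\ref{thm:irr} and is not used before.

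\section{Basics of Cayley Sums and Duality}

The following is the only result that we quote for the proof of Theorem~\ref{thm:main}. We take orthogonal complements in $\C^N$ with respect to the bilinear form $\sum c_py_p$. The \emph{dual} $X^*$ of an irreducible closed cone $X\subset\C^N$ is the closure of the union of the spaces $(T_yX)^\perp$, where $y$ runs through the smooth points of $X$, or through any dense open set of them.

\begin{thm}[Biduality, {\cite[Chapter~1, Theorem~1.1]{GKZ}}]\label{thm:bidual}
Let $c$ be a smooth point of $X^*$ and put $K=(T_cX^*)^\perp$. Then $K\subset X$, and a smooth point $y$ of $X$ lies in $K$ if and only if $c\perp T_yX$.
\end{thm}

From now on let $k\le n$, and let $A_0,\dots,A_k\subset\Z^n$ be a spanning family. We write its \emph{Cayley sum} in the homogeneous form
\[
A=\{(a,e_i): i\in[k],\ a\in A_i\}\subset\Z^n\times\Z^{k+1},
\]
where $e_0,\dots,e_k$ is the standard basis of $\Z^{k+1}$. Since the family is spanning, $A$ generates the group $\Z^n\times\Z^{k+1}$. For $c\in\C^A$ and $p=(a,e_i)$ we write $c_p=c_{i,a}$. Vectors in $\C^A$ are multiplied coordinatewise, and $\one$ is the all-ones vector. Put
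\[
G=\{(\lambda_ix^a)_{i,a}: \lambda\in(\C^*)^{k+1},\ x\in(\C^*)^n\},
\qquad
E=\Big\{c\in\C^A:\sum_{p\in A}c_p\,p=0\Big\}.
\]
The closure $X$ of the torus $G$ in $\C^A$ is an irreducible cone, in which $G$ is a smooth open subset. The tangent space at $y\in G$ consists of the vectors $(\chi(p)y_p)_p$ with $\chi$ a complex linear form. Hence
\begin{equation}\label{eq:dual}
c\perp T_yX\iff cy\in E,\qquad\text{and so}\qquad X^*=\overline{G\cdot E}.
\end{equation}
Setting $g_i(c)=\sum_{a\in A_i}c_{i,a}\,a\in\C^n$, we can write the equations of $E$ as
\begin{equation}\label{eq:E}
\sum_{a\in A_i}c_{i,a}=0\quad(i\in[k]),\qquad g_0(c)+\dots+g_k(c)=0 .
\end{equation}
If $y=(\lambda_ix^a)\in G$ and $f_0,\dots,f_k$ is the system with coefficients $c$, then $g_i(cy)=\lambda_i\diag(x)\nabla f_i(x)$. Therefore
\begin{equation}\label{eq:root}
cy\in E\iff f_0(x)=\dots=f_k(x)=0\ \text{ and }\ \sum_{i=0}^k\lambda_i\nabla f_i(x)=0 .
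\end{equation}

\begin{defn}
A \emph{Cayley decomposition} of $A$ is a partition into non-empty sets $F_0,\dots,F_r$ for which there are linear forms $\chi_j\colon\Z^n\times\Z^{k+1}\to\Z$ with $\chi_j=1$ on $F_j$ and $\chi_j=0$ on $A\setminus F_j$. We denote by $\ell_j$ the restriction of $\chi_j$ to the factor $\Z^n$.
\end{defn}

The form $\chi_0+\dots+\chi_r$ is $1$ on $A$, so it is the sum of the last $k+1$ coordinates. In particular $\ell_0+\dots+\ell_r=0$.

\begin{lem}\label{lem:line}
Let $u\in\C^A$ satisfy $u-s\one\in G$ for infinitely many $s\in\C$, and let $v_0,\dots,v_r$ be the distinct values among its coordinates. Then the sets $F_j=\{p\in A:u_p=v_j\}$ form a Cayley decomposition.
\end{lem}

\begin{proof}
Let $\sum z_p\,p=0$ be an integer relation among the points of $A$. Every $y\in G$ satisfies $\prod y_p^{z_p}=1$, so the rational function $\prod(u_p-s)^{z_p}$ of $s$ is identically $1$. Its order at $s=v_j$ is $\sum_{p\in F_j}z_p$, which must therefore vanish. Thus $\chi_j(\sum z_p\,p)=\sum_{p\in F_j}z_p$ is a well-defined linear form on the group generated by $A$, that is, on $\Z^n\times\Z^{k+1}$.
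\end{proof}

\section{Proof of Main Theorem}

We call $c\in E$ \emph{generic} if
\[
\det\big(Pg_1(c),\dots,Pg_k(c)\big)\ne0\qquad\text{for every integer $k\times n$ matrix $P$ of rank $k$.}
\]
For $k=0$ the condition is empty. If $c$ is generic, then $g_1(c),\dots,g_k(c)$ are linearly independent.

\begin{prop}\label{prop:key}
Suppose that $E$ contains a generic element and that the family is defective. Then $A$ has a Cayley decomposition $F_0,\dots,F_r$ for which $\ell_0,\dots,\ell_r$ span a space of dimension at least $k+1$. In particular, $r\ge k+1$.
\end{prop}

\begin{proof}
We first show that $\Sigma=X^*$. Let $E^\circ\subset E$ be the non-empty open set on which $g_1,\dots,g_k$ are independent. A collection of $k+1$ vectors is dependent with every $k$ of them independent exactly when it has rank $k$ and satisfies a relation with all coefficients non-zero. So by \eqref{eq:root}, the system $c$ has a non-degenerate multiple root if and only if $cy\in E^\circ$ for some $y\in G$. Hence $\Sigma=\overline{G\cdot E^\circ}=\overline{G\cdot E}=X^*$.

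Next we find a line. The singular locus of $\overline{G\cdot E}$ is a proper closed $G$-stable subset, so it does not contain $E$. The non-generic elements of $E$ are the zeros of countably many non-zero polynomials. We can therefore fix a generic $c\in E$ that is a smooth point of $\Sigma$. By Theorem~\ref{thm:bidual} and \eqref{eq:dual}, there is a linear space $K\subset X$ with
\begin{equation}\label{eq:K}
\dim K=\codim\Sigma,\qquad K\cap G=\{y\in G:cy\in E\}.
\end{equation}
The set $K\cap G$ is open in $K$ and contains $\one$. Since $\Sigma$ is not a hypersurface, $\dim K\ge2$, so there is $u\in K\cap G$ that is not a multiple of $\one$. Then $cu\in E$, and $u-s\one\in G$ for all but finitely many $s$. Lemma~\ref{lem:line} gives a Cayley decomposition with $u_p=\sum_jv_j\chi_j(p)$ for all $p\in A$. In other words,
\[
u_{i,a}=\ell(a)+\mu_i,\qquad\text{where }\ \ell=\sum_jv_j\ell_j\ \text{ and }\ \mu_i\in\C .
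\]

It remains to bound the span of the $\ell_j$. Write $g_i=g_i(c)$. As $c$ and $cu$ both satisfy \eqref{eq:E},
\[
0=\sum_{a\in A_i}c_{i,a}u_{i,a}=\ell(g_i)\qquad(i\in[k]).
\]
Suppose that the integral forms $\ell_j$ span a space of dimension at most $k$. Then $\ell=wP$ for an integer $k\times n$ matrix $P$ of rank $k$ and a row vector $w\in\C^k$. Since $wPg_i=0$ for all $i$ and $c$ is generic, $\ell=0$. Thus $u_{i,a}=\mu_i$, and the last equation of \eqref{eq:E} for $cu$ reads
\[
0=\sum_{i=0}^k\mu_ig_i=\sum_{i=1}^k(\mu_i-\mu_0)g_i .
\]
So all $\mu_i$ are equal and $u$ is a multiple of $\one$, a contradiction. Finally, $r\ge k+1$ follows because $\ell_0+\dots+\ell_r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $A_i$ is full-dimensional, every vector of $\C^n$ has the form $\sum_ac_{i,a}a$ with $\sum_ac_{i,a}=0$. So we can find $c\in E$ with arbitrarily prescribed $g_1(c),\dots,g_k(c)$. If their coordinates are algebraically independent over $\Q$, then $c$ is generic. Proposition~\ref{prop:key} now gives a Cayley decomposition with $r\ge k+1$.

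Suppose that $m$ is an interior lattice point of $\conv(A_0+\dots+A_k)$. Then $m$ is a sum of points in the relative interiors of $\conv(A_0),\dots,\conv(A_k)$. Hence the lattice point $q=(m,1,\dots,1)$ is a linear combination of all points of $A$ with positive coefficients. Each $\chi_j(q)$ is therefore a positive integer, and
\[
k+1=\chi_0(q)+\dots+\chi_r(q)\ge r+1\ge k+2,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Take the same Cayley decomposition, numbered so that $\ell_1,\dots,\ell_{k+1}$ are independent, and put $\pi=(\ell_1,\dots,\ell_{k+1})$. The map $(\chi_1,\dots,\chi_{k+1})$ sends $A$ into $\Delta_{k+1}$, and on $A_i\times\{e_i\}$ it differs from $\pi$ by a constant. So $\pi(A_i)$ lies in a translate of $\Delta_{k+1}$. It has dimension $k+1$ because $A_i$ is full-dimensional, so it is the whole translate. This also shows that $\pi$ is surjective.
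\end{proof}

\begin{rem}\label{rem:isolated}
Let $k=n-1$ and suppose that $E$ contains a generic element. Let $\Sigma'\subset\Sigma$ be defined like $\Sigma$, but using only isolated roots. We claim that $\Sigma'$ is a hypersurface if and only if $\Sigma$ is. Since $\codim\Sigma\ge1$ by \eqref{eq:K}, it suffices to show that $\Sigma'=\Sigma$ when $\codim\Sigma=1$.

In that case $K=\C\one$ for every generic $c\in E$ that is smooth on $\Sigma$. By \eqref{eq:root}, \eqref{eq:K} and the spanning property, $x=(1,\dots,1)$ is then the only non-degenerate multiple root of the system $c$. If it were not an isolated solution, $f_0$ would vanish near $x$ on the smooth curve $f_1=\dots=f_{n-1}=0$, and all nearby points of this curve would be non-degenerate multiple roots. So $c\in\Sigma'$. These $c$ are dense in $E$ and $\Sigma'$ is $G$-stable, whence $\Sigma'=\Sigma$.
\end{rem}

\section{Irreducible Families}

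In the proof of Theorem~\ref{thm:main}, full-dimensionality served only to produce a generic element of $E$. For irreducible families we produce one with the following result.

\begin{thm}[Rado \cite{Rado}]\label{thm:rado}
Let $M_1,\dots,M_s$ be subspaces of a finite-dimensional complex vector space, and let $t\ge0$ be an integer. If $\dim\sum_{i\in J}M_i\ge|J|-t$ for all non-empty $J$, then general vectors $w_i\in M_i$ span a space of dimension at least $s-t$.
\end{thm}

The usual statement is the case $t=0$. Applying it to the spaces $M_i\oplus\C^t$ gives the general case.

\begin{lem}\label{lem:irr}
If the family is irreducible, then $E$ contains a generic element.
\end{lem}

\begin{proof}
We may assume $k\ge1$. Let $L_i\subset\C^n$ be the linear span of $A_i-A_i$. By \eqref{eq:E}, the tuples $(g_0(c),\dots,g_k(c))$ with $c\in E$ are exactly the tuples in $L_0\times\dots\times L_k$ with sum zero.

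Fix $I\subset[k]$ with $|I|=k$, and take general $w_i\in L_i$ for $i\in I$. By \eqref{eq:irr} and Theorem~\ref{thm:rado} with $t=0$, they span a space $W$ of dimension $k$. For $j\in I$, condition \eqref{eq:irr} also lets us apply Theorem~\ref{thm:rado} to the $k-1$ spaces $(L_i+L_j)/L_j$, $i\in I\setminus\{j\}$, with $t=\dim L_j-(n-k+1)\ge0$. The image of $W$ in $\C^n/L_j$ thus has dimension at least $k-1-t=n-\dim L_j$, that is, $L_j+W=\C^n$.

Consider the rational map $\prod_{i\in I}L_i\dashrightarrow\Gr(k,n)$ that sends $(w_i)$ to its span $W$. Its differential is the natural map $\prod_{i\in I}L_i\to\prod_{i\in I}\C^n/W$, which we have just shown to be surjective at a general point. So the map is dominant. Hence every $W$ in some dense open set $U\subset\Gr(k,n)$ has, for each of the $k+1$ sets $I$, a basis $(w_i)_{i\in I}$ with $w_i\in L_i$.

Choose $W\in U$ with $W\cap\ker P=0$ for all of the countably many integer $k\times n$ matrices $P$ of rank $k$. For general $w_i\in L_i\cap W$, $i\in[k]$, any $k$ of these $k+1$ vectors form a basis of $W$. The relation among them therefore has only non-zero coefficients, and after rescaling their sum is zero. So there is $c\in E$ with $g_i(c)=w_i$ for all $i$, and this $c$ is generic.
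\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Lemma~\ref{lem:irr} and Proposition~\ref{prop:key} give a Cayley decomposition with $r\ge k+1$. The second paragraph of the proof of Theorem~\ref{thm:main} now applies without change.
\end{proof}

\begin{thebibliography}{CCD{\etalchar{+}}13}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[Ber75]{Ber}
D.~N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. \textbf{9} (1975), 183--185.

\bibitem[BN20]{BN}
C.~Borger and B.~Nill, \emph{On defectivity of families of full-dimensional point configurations}, Proc. Amer. Math. Soc. Ser. B \textbf{7} (2020), 43--51; arXiv:1801.07467.

\bibitem[CC07]{CC}
R.~Curran and E.~Cattani, \emph{Restriction of $A$-discriminants and dual defect toric varieties}, J. Symbolic Comput. \textbf{42} (2007), 115--135.

\bibitem[CCD+13]{CCDDS}
E.~Cattani, M.~A. Cueto, A.~Dickenstein, S.~Di~Rocco and B.~Sturmfels, \emph{Mixed discriminants}, Math. Z. \textbf{274} (2013), 761--778.

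\bibitem[DDM23]{DDM}
A.~Dickenstein, S.~Di~Rocco and R.~Morrison, \emph{Iterated and mixed discriminants}, J. Comb. Algebra \textbf{7} (2023); arXiv:2101.11571.

\bibitem[DR06]{DR}
S.~Di~Rocco, \emph{Projective duality of toric manifolds and defect polytopes}, Proc. London Math. Soc. \textbf{93} (2006), 85--104.

\bibitem[Est10]{Est10}
A.~Esterov, \emph{Newton polyhedra of discriminants of projections}, Discrete Comput. Geom. \textbf{44} (2010), 96--148.

\bibitem[Est19]{Est19}
A.~Esterov, \emph{Galois theory for general systems of polynomial equations}, Compos. Math. \textbf{155} (2019), 229--245.

\bibitem[FI21]{FI}
K.~Furukawa and A.~Ito, \emph{A combinatorial description of dual defects of toric varieties}, Commun. Contemp. Math. \textbf{23} (2021); arXiv:1605.05801.

\bibitem[GKZ94]{GKZ}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

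\bibitem[Ito15]{Ito}
A.~Ito, \emph{Algebro-geometric characterization of Cayley polytopes}, Adv. Math. \textbf{270} (2015), 598--608.

\bibitem[IZ17]{IZ}
N.~Ilten and A.~Zotine, \emph{On Fano schemes of toric varieties}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 152--174.

\bibitem[Pok25]{Pok}
V.~Pokidkin, \emph{Components of discriminants for systems of equations and irreducibility of determinants}, arXiv:2501.15832.

\bibitem[Rad42]{Rado}
R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford Ser. \textbf{13} (1942), 83--89.

\end{thebibliography}

\end{document}
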